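\documentclass[10pt,oneside,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremM}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{add}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Blow-ups of partially hyperbolic flows]{Blow-ups of partially hyperbolic flows.\\ Stopping the saddle.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Gogolev and Rodriguez Hertz: if a partially hyperbolic flow is locally fiberwise at an Anosov submanifold, then the blow-up along this submanifold also carries a partially hyperbolic flow. Rather than slowing the normal saddle down, we {\it stop} it, using a logarithmic cut-off. Near the submanifold the flow becomes the product of the identity and an Anosov flow, so the blow-up requires no estimates. The proof does not need the invariant splitting to be $C^1$, and it also gives the volume preserving version of the theorem.
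\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the Main Theorem of~\cite{GRH}. No result of~\cite{GRH} or of its prequel~\cite{G} is used. We start with the definitions. Throughout, flows are smooth, and $M$ and $N$ are closed manifolds.

We call a flow $\phi^t$ on $M$ {\it partially hyperbolic with rates} $\lambda<1<\mu$ if there are a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ and a Riemannian metric for which unit vectors $v^s, v^c, v^u$ of the three subbundles satisfy
\begin{equation}
\label{eq_ph}
\|D\phi^t v^s\|<\lambda^t<\|D\phi^t v^c\|<\mu^t<\|D\phi^t v^u\|,\qquad t\ge1.
\end{equation}
An {\it Anosov submanifold} is an invariant submanifold $N\subset M$ along which the generator $\dot\phi$ does not vanish and $TN=E^s\oplus\R\dot\phi\oplus E^u$. We write $\phi^t_N$ for the restricted flow and $Y$ for its generator. Let $\D^k$ be the open unit disk in $\R^k$. The flow is {\it locally fiberwise} at $N$ if $N=\{0\}\times N$ has a smooth product neighborhood $\D^k\times N$ on which
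$$
\dot\phi(x,y)=X(x)+Y(y),
$$
where $X(x)=Ax$ is a linear hyperbolic saddle.

Let $\tilde\D^k=\{(x,\ell)\in\D^k\times\R P^{k-1}: x\in\ell\}$. The {\it blow-up} $\hat M$ is obtained by gluing in $\tilde\D^k\times N$ in place of $\D^k\times N$. Forgetting $\ell$ defines a map $\pi\colon\hat M\to M$, which is a diffeomorphism away from the {\it exceptional set} $\pi^{-1}(N)$. Since linear maps act smoothly on the pairs $(x,\ell)$, the flow $\phi^t$ lifts to a flow $\hat\phi^t$ on $\hat M$.

\begin{theoremM}
Suppose that a partially hyperbolic flow $\phi^t\colon M\to M$ is locally fiberwise at an Anosov submanifold $N$, and let $\U\subset\hat M$ be any neighborhood of the exceptional set. Then $\hat M$ carries a partially hyperbolic flow $\tilde\phi^t$ whose generator agrees with that of $\hat\phi^t$ outside $\U$. The flow $\tilde\phi^t$ has the same rates as $\phi^t$, and its invariant subbundles have the same dimensions.
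\end{theoremM}

Gogolev~\cite{G} introduced this surgery and proved that $\hat\phi^t$ itself is partially hyperbolic under additional hypotheses, chiefly that the saddle is weak enough. Gogolev and Rodriguez Hertz~\cite{GRH} proved the theorem above for flows whose splitting is $C^1$. They replace $X$ by $\rho X$, where $\rho$ equals a small positive constant near the origin. The lifted flow then still moves the projective fibers, and to control it they use the family of metrics and the cone estimates of~\cite[Section~5]{G}. They also need to lift the splitting to $\hat M$ (this is where $C^1$ regularity enters), to bound the distortion in a transition domain, and to compensate for this distortion by long return times.

We keep their vector field $\rho X+Y$ but make two changes. First, $\rho$ {\it vanishes} near the origin, which leaves nothing to estimate on $\hat M$. Second, $\rho$ varies slowly as a function of $\log|x|$, so that the cone condition holds at every point of $M$ for one fixed time. None of the four ingredients listed above is then needed. Flows with a slow saddle, as in~\cite{GRH}, are recovered by a perturbation (Remark~\ref{rem_slow}).

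The tools themselves are classical. Slowing down a saddle goes back at least to Katok~\cite{K}. Logarithmic cut-offs are a standard device, and changing a derivative along a path of linear maps inside a tiny neighborhood is familiar from Gourmelon's version of Franks' lemma~\cite{Gou}. The deformation opposite to ours, from the identity to a weak saddle, is used to prepare examples in~\cite[Section~4]{G}, where it is also noted that the blow-up of a product is a product. We use the cone criterion in the form due to Lewowicz~\cite{L}; see~\cite{AS} for partially hyperbolic flows.

The argument also covers the conservative setting. By a {\it volume} we mean a smooth positive density.

\begin{add}
\label{add}
Suppose in addition that $\phi^t$ preserves a volume $m$ which equals $\omega\otimes vol_N$ on $\D^k\times N$, where $\omega$ is a volume on $\D^k$ and $vol_N$ is a $\phi^t_N$-invariant volume on $N$. Then $\tilde\phi^t$ can be chosen to preserve a volume which agrees with $\pi^*m$ outside $\U$.
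\end{add}

For Euclidean $\omega$, a volume preserving flow on $\hat M$ is constructed in~\cite{GRH} by changing the smooth structure, following Katok and Lewis~\cite{KL}. The non-constant density arising in the complex hyperbolic example is handled there by an equivariant Moser argument. Neither step is needed here. We do not revisit that example. In particular, our deformation is not $C^1$ small, so it does not address the additional claim of~\cite[Corollary~1.2]{GRH} that in this example $\tilde\phi^t$ can be taken $C^\infty$ close to $\hat\phi^t$.

\section{The proof of the Main Theorem}

\subsection{Outline of the proof}
We stop the saddle near $N$ and obtain a flow $\psi^t$ on $M$. At each point the derivative of $\psi^T$ is either that of $\phi^T$, or is close to $e^{\tau A}\oplus D\phi^T_N$ for some $\tau\in[0,T]$. For a suitable $T$ all these linear maps satisfy the cone condition for the original splitting. Hence $\psi^t$ is partially hyperbolic. The blow-up then takes place inside an invariant region where $\psi^t=id\times\phi^t_N$, and so it preserves partial hyperbolicity.

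\subsection{The cone criterion}
We recall two standard facts, in the language of exponential dichotomies~\cite{SS}. For completeness they are proved in Section~\ref{section_standard}.

Let $\psi^t$ be a flow on a closed manifold $M$ and let $\Lambda$ be a compact invariant set. Call $r>0$ a {\it gap on} $\Lambda$ if there are a continuous invariant splitting $TM|_\Lambda=F^-_r\oplus F^+_r$ and constants $C>0$, $\theta\in(0,1)$ such that
\begin{equation}
\label{eq_gap}
\|r^{-t}D\psi^tv\|\le C\theta^{|t|}\|v\|\qquad\text{for } v\in F_r^-,\ t\ge0,\ \text{ and for } v\in F_r^+,\ t\le0.
\end{equation}
This notion does not depend on the metric. The splitting is unique, because~\eqref{eq_gap} implies
\begin{equation}
\label{eq_char}
F^\pm_r=\{v: r^{-t}D\psi^tv\to0 \text{ as } t\to\mp\infty\}.
\end{equation}
Consequently, {\it a gap on two compact invariant sets is a gap on their union}: the two splittings agree on the intersection, so they paste continuously.

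\begin{lemma}
\label{lemma_gaps}
A flow is partially hyperbolic with rates $\lambda<1<\mu$ if and only if $\lambda$ and $\mu$ are gaps on $M$. In this case $E^s=F^-_\lambda$, $E^c=F^+_\lambda\cap F^-_\mu$ and $E^u=F^+_\mu$.
\end{lemma}

\begin{lemma}[Cone criterion]
\label{lemma_cone}
Let $Q$ be a continuous field of non-degenerate quadratic forms on $TM$ with $d$ negative squares, and let $r,T>0$. If $Q(D\psi^Tv)>r^{2T}Q(v)$ for all $v\ne0$, then $r$ is a gap on $M$ and $\dim F^-_r=d$.
\end{lemma}

\subsection{Cones near the Anosov submanifold}
Let $\phi^t$ be as in the Main Theorem. Decompose vectors as $v=v^s+v^c+v^u$ according to its splitting and put
$$
Q_\lambda(v)=\|v^u\|^2+\|v^c\|^2-\|v^s\|^2,\qquad Q_\mu(v)=\|v^u\|^2-\|v^c\|^2-\|v^s\|^2.
$$
Call a linear map $L\colon T_pM\to T_qM$ {\it $T$-admissible} if
$$
Q_r(Lv)>r^{2T}Q_r(v)\qquad\text{for } r=\lambda,\mu\text{ and all } v\neq0.
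$$
This is an open condition on $(p,q,L)$. Comparing term by term, we see that it holds whenever $L$ respects the splitting and obeys the inequalities~\eqref{eq_ph} in place of $D\phi^T$. In particular, $D\phi^T$ is $T$-admissible for $T\ge1$.

\begin{lemma}
\label{lemma_adm}
There exist $T\ge1$ and $\eta\in(0,1)$ such that, for all $y\in N$, the map
$$
B\oplus D_y\phi^T_N\colon T_{(x,y)}M\to T_{(x',\phi^T_Ny)}M
$$
is $T$-admissible whenever $|x|,|x'|<\eta$ and $\|B-e^{\tau A}\|<\eta$ for some $\tau\in[0,T]$.
\end{lemma}

\begin{proof}
Along $N$ we have $TM=\R^k\oplus TN$ and $D\phi^t=e^{tA}\oplus D\phi^t_N$. The projection $P$ onto the first summand commutes with $D\phi^t$, so $P(E^c)\subset E^c$ by~\eqref{eq_char} and Lemma~\ref{lemma_gaps}. Since $P$ kills $E^s\oplus E^u$, we also have $P(E^c)=\R^k$. Further, $Y\in E^c$ because $D\phi^tY$ is bounded. Counting dimensions, we obtain
$$
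E^c|_N=\R^k\oplus\R Y.
$$

Now consider $L=e^{\tau A}\oplus D_y\phi^T_N\colon T_{(0,y)}M\to T_{(0,\phi_N^Ty)}M$, where $0\le\tau\le T$. On $E^s$ and $E^u$ it coincides with $D\phi^T$. For $v=w+bY(y)\in E^c$ we have
$$
Lv=e^{\tau A}w+bY(\phi_N^Ty),\qquad D\phi^\tau v=e^{\tau A}w+bY(\phi_N^\tau y).
$$
Hence $L$ respects the splitting. Moreover, the norms of these two vectors are comparable, uniformly in $v$, $\tau$ and $T$, since both are comparable to $|e^{\tau A}w|+|b|$. By compactness there are $\lambda_1\in(\lambda,1]$ and $\mu_1\in[1,\mu)$ such that $\lambda_1\le\|D\phi^1v\|\le\mu_1$ for unit $v\in E^c$. Therefore
$$
C^{-1}\lambda_1^T\le\|Lv\|\le C\mu_1^T\qquad\text{for unit } v\in E^c,
$$
with $C$ independent of $y$, $\tau$ and $T$. Fix $T\ge 1$ so large that $\lambda^T<C^{-1}\lambda_1^T$ and $C\mu_1^T<\mu^T$. Then all the maps $L$ are $T$-admissible. They form a compact family, parametrized by $(y,\tau)\in N\times[0,T]$, so the existence of $\eta$ follows from openness.
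\end{proof}

\subsection{Stopping the saddle}
Fix a smooth function $\beta\colon\R\to[0,1]$ which equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. For $\epsilon\in(0,1)$ set
$$
\delta=e^{-1/\epsilon},\qquad \rho(x)=\beta(\epsilon\log|x|),\qquad Z=\rho X,
$$
with $\rho(0)=0$. We have $DZ=\rho A+Ax\otimes d\rho$ and $|x|\,|d\rho|\le\epsilon\max|\beta'|$. Thus
\begin{equation}
\label{eq_Z}
Z=0\ \text{ for } |x|\le\delta^2,\qquad Z=X\ \text{ for } |x|\ge\delta,\qquad \|DZ-\rho A\|\le K\epsilon,
\end{equation}
where $K$ does not depend on $\epsilon$. These are the only properties of $Z$ that we use. Let $\psi^t$ be the flow on $M$ generated by $Z(x)+Y(y)$ on $\D^k\times N$ and by $\dot\phi$ elsewhere.

\begin{lemma}
\label{lemma_stop}
For all sufficiently small $\epsilon$, both $\lambda$ and $\mu$ are gaps for $\psi^t$ on $M$, with $\dim F^-_\lambda=\dim E^s$ and $\dim F^+_\mu=\dim E^u$.
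\end{lemma}

\begin{proof}
Take $T$ and $\eta$ from Lemma~\ref{lemma_adm}. By Lemma~\ref{lemma_cone} it is enough to show that $D_p\psi^T$ is $T$-admissible for every $p\in M$. If the orbit segment $\{\psi^tp: 0\le t\le T\}$ misses $\{|x|\le\delta\}\times N$, then $D_p\psi^T=D_p\phi^T$ and we are done.

Suppose that it meets this set, and let $K_1=\|A\|+K$. By~\eqref{eq_Z} we have $\|DZ\|\le K_1$ and $|Z(x)|\le K_1|x|$. Hence for small $\epsilon$ the whole segment lies in $\D^k\times N$ and has the form $(x(t),\phi^t_Ny)$ with $|x(t)|\le e^{K_1T}\delta<\eta$. It follows that $D_p\psi^T=B(T)\oplus D_y\phi^T_N$, where
$$
\dot B(t)=DZ(x(t))B(t),\qquad B(0)=Id.
$$
Put $\tau(t)=\int_0^t\rho(x(s))\,ds\in[0,t]$. Then $e^{\tau(t)A}$ solves the same problem with $\rho A$ in place of $DZ$. The two coefficient matrices have norm at most $K_1$ and differ by at most $K\epsilon$, so variation of constants gives
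$$
\|B(T)-e^{\tau(T)A}\|\le K\epsilon\, Te^{K_1T}.
$$
For small $\epsilon$ this is less than $\eta$, and Lemma~\ref{lemma_adm} applies.
\end{proof}

\subsection{Proof of partial hyperbolicity}
\label{section_blowup}
Choose $\epsilon$ so small that Lemma~\ref{lemma_stop} holds and $\pi^{-1}(\{|x|\le\delta\}\times N)\subset\U$. On $\{|x|\le\delta^2\}\times N$ we have $\psi^t=id\times\phi^t_N$. Hence $\psi^t$ lifts to a smooth flow $\tilde\phi^t$ on $\hat M$ which equals $id\times\phi^t_N$ on
$$
\Lambda_1=\pi^{-1}(\{|x|\le\delta^2\}\times N).
$$
Its generator agrees with that of $\hat\phi^t$ outside $\U$. Let $\Lambda_2$ be the closure of $\hat M\setminus\Lambda_1$. Both $\Lambda_1$ and $\Lambda_2$ are compact and invariant.

Over $\Lambda_1$ the derivative $D\tilde\phi^t$ preserves the product splitting
$$
E^s|_N\oplus(T\tilde\D^k\oplus\R Y)\oplus E^u|_N.
$$
It acts as $D\phi^t_N$ on the outer summands, and on the middle one it is bounded uniformly in $t\in\R$. So $\lambda$ and $\mu$ are gaps on $\Lambda_1$. Near $\Lambda_2$ the map $\pi$ is a diffeomorphism which conjugates $\tilde\phi^t$ to $\psi^t$, so they are gaps on $\Lambda_2$ by Lemma~\ref{lemma_stop}. In both cases $\dim F^-_\lambda=\dim E^s$ and $\dim F^+_\mu=\dim E^u$. Therefore $\lambda$ and $\mu$ are gaps on $\hat M=\Lambda_1\cup\Lambda_2$, and Lemma~\ref{lemma_gaps} finishes the proof of the Main Theorem. \hfill$\square$

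\begin{remark}
\label{rem_slow}
One may prefer to keep a saddle at $N$. Let $\tilde V$ and $\hat V$ be the generators of $\tilde\phi^t$ and $\hat\phi^t$. Partial hyperbolicity is an open property, by Lemmas~\ref{lemma_gaps} and~\ref{lemma_cone} and the openness of admissibility. So $(1-\rho_0)\tilde V+\rho_0\hat V$ generates a partially hyperbolic flow for all small $\rho_0>0$. This vector field is the lift of $(\rho_0+(1-\rho_0)\rho)X+Y$, which equals $\rho_0X+Y$ near $N$, as in~\cite{GRH}.
\end{remark}

\begin{remark}
The topology of $\tilde\D^k$ played no role in Section~\ref{section_blowup}. The same argument applies if the ball $\{|x|\le\delta^2/2\}$ is replaced by any compact manifold with the same boundary. This includes the complex blow-up when $k$ is even, whether or not $A$ is complex linear.
\end{remark}

\section{Volume preserving modification}

To prove Addendum~\ref{add} we use the usual way of localizing a divergence free vector field, which is to cut off a primitive.

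View $\omega$ as a $k$-form, and note that $k\ge2$ since $X$ is a saddle. Because $m$ and $vol_N$ are invariant, $X$ preserves $\omega$; that is, $\iota_X\omega$ is closed. The Poincar\'e lemma provides the smooth primitive
$$
\zeta_x=\int_0^1s^{k-2}(\iota_X\omega)_{sx}(x,\cdot,\ldots,\cdot)\,ds.
$$
As $X(0)=0$, we have $\zeta=O(|x|^2)$ and $D\zeta=O(|x|)$. With $\rho$ as before, we now define $Z$ by $\iota_Z\omega=d(\rho\zeta)$. Then $Z$ preserves $\omega$, and
$$
Z=\rho X+W,\qquad\text{where}\quad\iota_W\omega=d\rho\wedge\zeta.
$$
The field $W$ vanishes for $|x|\le\delta^2$ and for $|x|\ge\delta$. Also $D^j\rho=O(\epsilon|x|^{-j})$ for $j=1,2$, so $DW=O(\epsilon)$. Thus the new $Z$ satisfies~\eqref{eq_Z}, and the proof of the Main Theorem applies to it verbatim. This time $\psi^t$ preserves $m$.

Choose any volume $\tilde\omega$ on $\tilde\D^k$ which agrees with the pull-back of $\omega$ for $|x|\ge\delta^2/2$. Then $\tilde\omega\otimes vol_N$ extends by $\pi^*m$ to a volume on $\hat M$. This volume is $\tilde\phi^t$-invariant on $\Lambda_1$, where the flow is $id\times\phi^t_N$, and on $\Lambda_2$, where it equals $\pi^*m$. \hfill$\square$

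\section{Proofs of the standard lemmas}
\label{section_standard}

\begin{proof}[Proof of Lemma~\ref{lemma_gaps}]
By compactness, the inequalities~\eqref{eq_ph} hold for $t=1$ with a uniform margin. Iterating them shows that $\lambda$ and $\mu$ are gaps, with splittings $E^s\oplus(E^c\oplus E^u)$ and $(E^s\oplus E^c)\oplus E^u$.

Conversely, let $\lambda$ and $\mu$ be gaps for a flow $\psi^t$. By~\eqref{eq_char} we have $F^-_\lambda\subset F^-_\mu$, so the formulas in the statement define a continuous invariant splitting of $TM$. Declare it orthogonal and, for $v\in E^\sigma$, $\sigma=s,c,u$, put
$$
\|v\|_*^2=\int_\R w^\sigma(\xi)\,\|D\psi^\xi v\|^2\,d\xi,
$$
where
$$
w^s(\xi)=\lambda^{-2\xi}\mathbf 1_{\xi\ge0},\qquad w^c(\xi)=\min(\lambda^{-2\xi},\mu^{-2\xi}),\qquad w^u(\xi)=\mu^{-2\xi}\mathbf 1_{\xi\le0}.
$$
The integrals converge uniformly by~\eqref{eq_gap}, so $\|\cdot\|_*$ is a continuous metric. Replacing $v$ by $D\psi^tv$ amounts to replacing $w^\sigma(\xi)$ by $w^\sigma(\xi-t)$. For $t>0$,
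$$
w^s(\xi-t)\le\lambda^{2t}w^s(\xi),\quad \lambda^{2t}w^c(\xi)\le w^c(\xi-t)\le\mu^{2t}w^c(\xi),\quad \mu^{2t}w^u(\xi)\le w^u(\xi-t),
$$
and each inequality is strict on some interval. Hence~\eqref{eq_ph} holds for $\|\cdot\|_*$. A sufficiently close smooth metric still satisfies~\eqref{eq_ph} for $t\in[1,2]$, and therefore for all $t\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_cone}]
Let $L=r^{-T}D\psi^T$. Rescale $Q$ so that $|Q(v)|\le\|v\|^2$. By compactness, $Q(Lv)\ge Q(v)+c\|v\|^2$ for some $c\in(0,1)$. Consider the closed set
$$
F^-=\{v\in TM: Q(L^nv)\le0\text{ for all }n\ge0\}.
$$
For $v\in F^-$ we have $c\|v\|^2\le|Q(v)|$ and $|Q(Lv)|\le(1-c)|Q(v)|$, whence
\begin{equation}
\label{eq_decay}
\|L^nv\|^2\le c^{-1}(1-c)^n\|v\|^2,\qquad n\ge0.
\end{equation}
Conversely, if $L^nv\to0$ then $Q(L^nv)$ increases to $0$, and so $v\in F^-$. Thus $F^-=\{v: L^nv\to0\}$. In particular, the fibers of $F^-$ are linear subspaces and $F^-$ is $D\psi^t$-invariant.

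Given $p\in M$, pick $d$-dimensional subspaces $G_n\subset T_{\psi^{nT}p}M$ on which $Q\le0$. For $v\in L^{-n}G_n$ we have $Q(L^jv)\le0$ when $0\le j\le n$. So any limit point of the subspaces $L^{-n}G_n$ lies in $F^-(p)$, and $\dim F^-(p)\ge d$.

The same argument for $L^{-1}$ and $-Q$ gives a closed invariant family $F^+$ of subspaces, of dimension at least $\dim M-d$, on which~\eqref{eq_decay} holds for $L^{-1}$. The form $Q$ is negative definite on $F^-$ and positive definite on $F^+$. Hence $TM=F^-\oplus F^+$ and $\dim F^-=d$. Being closed and of constant dimension, both families are continuous. Finally, \eqref{eq_gap} follows from~\eqref{eq_decay} and its analogue for $F^+$, since $D\psi^t$ is bounded for $|t|\le T$.
\end{proof}

\end{document}
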